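\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\B{\mathbb B}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\def\cL{\mathcal L}
\def\cV{\mathcal V}
\def\kk{\mathsf k}
\def\fg{\mathfrak g}
\def\eps{\varepsilon}
\newcommand{\1}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{\bf Sharp tail asymptotics for the time spent in a ball by a critical branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

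\begin{abstract}
We find an asymptotic equivalent, uniform in the radius, for the tail of the time that a critical branching random walk on $\Z^d$ spends in a ball, when $d\le 15$. In dimension four the tail is a multiple of $t^{7/4}e^{-c\sqrt t}$, with $c$ explicit. In every dimension $d\ge5$ we identify the limiting exponential rate, which answers a question of Asselah and Schapira. The prefactor is $t^{-3/2}$ for $5\le d\le 15$, and we prove that this law cannot hold uniformly from dimension sixteen on.

MSC 2010 \emph{subject classifications.} Primary 60G50; 60J80.
\end{abstract}

\section{Introduction}

This paper concerns unusually large occupation times of a critical branching random walk (BRW) on $\Z^d$. Dimension four is critical for this process, as one sees from the work of Le Gall and Lin \cite{LGL} on its range and of Zhu \cite{Zhu} on hitting probabilities. The typical time spent in a distant set was described by Le Gall and Merle \cite{LGM} for super-Brownian motion, and by Chen and Lin \cite{CL} on the lattice. Tails were first studied by Angel, Hutchcroft and J\'arai \cite{AHJ}, for a single site. Asselah and Schapira \cite{AS} then showed that for $t\ge r^4$, the probability of spending a time larger than $t$ in a ball of radius $r$ is of order $r^{-2}$ times
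\[
(t/r^4)^{-\frac2{4-d}}\quad (d\le3),\qquad e^{-\Theta(\sqrt{t/r^4})}\quad(d=4),\qquad e^{-\Theta(t/r^4)}\quad(d\ge5).
\]
They asked whether the last exponent has a limiting constant. The later bounds for several balls \cite{ASS} and for two sites \cite{Lai} also leave the constants in the exponential undetermined. The sharpest related result we know is due to Berestycki, Hutchcroft and Jego \cite{BHJ}. For branching Brownian motion in $\R^4$, they obtain the logarithmic asymptotics of the tail of the number of particles that are the first of their line to enter a ball. They also have partial results for occupation times and for the lattice.

Here we determine the constants in the exponential, and also the factors in front of it.

Let $\mathcal T$ be a Bienaym\'e-Galton-Watson tree whose offspring law $\mu$ has mean one, variance $\sigma^2>0$ and a finite exponential moment. Write $f$ for the generating function of $\mu$. Let $(S_a)_{a\in\mathcal T}$ be the simple random walk indexed by $\mathcal T$, with law $\bP_x$ when the root is at $x$, and $\bP=\bP_0$. For $r\ge1$, set
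\[
B_r:=\{x\in\Z^d:|x|<r\},\qquad \ell_r:=\sum_{a\in\mathcal T}\1\{S_a\in B_r\},
\]
so that $\ell_1$ is the local time at the origin. Let $\B$ be the unit ball of $\R^d$, and for $d\ge3$ let $g$ be the Green's function of $-\Delta$ on $\R^d$. When $d\ge5$, define $\lambda_r:=\sup\{\lambda:\bE[e^{\lambda\ell_r}]<\infty\}$, and let $\theta_\infty$ be the supremum of those $\theta\ge0$ for which
\begin{equation}\label{limiteq}
v=g*(v^2+\theta\1_\B)
\end{equation}
has a bounded nonnegative solution. This number depends only on $d$.

\begin{theorem}\label{main}
The following hold as $t/r^4\to\infty$, uniformly in $r\ge1$.
\begin{enumerate}
\item If $d\le3$, then
\[
\bP(\ell_r>t)\sim a_d\Big(\frac{|B_r|}t\Big)^{\frac2{4-d}},\qquad a_1=\frac1{\Gamma(1/3)}\Big(\frac3{2\sigma^2}\Big)^{1/3},\quad a_2=\frac1\pi,\quad a_3=\frac{27\sigma^2}{4\pi^2}.
\]
\item If $d=4$, there are constants $C_r>0$, with a finite positive limit as $r\to\infty$, such that
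\[
\bP(\ell_r>t)\sim\frac{C_r}{r^2}\Big(\frac t{r^4}\Big)^{7/4}\exp\Big(-\frac\pi\sigma\sqrt{\frac{2t}{|B_r|}}\Big).
\]
\item If $d\ge5$, then $\lambda_r$ and $\theta_\infty$ belong to $(0,\infty)$, and
\[
\bP(\ell_r>t)=\frac1{r^2}\exp\big(-(1+o(1))\lambda_rt\big),\qquad\text{where}\quad\lim_{r\to\infty}r^4\lambda_r=\frac{\theta_\infty}{2d^2\sigma^2}.
\]
\end{enumerate}
\end{theorem}

The third part answers the question of \cite{AS}. To go further when $d\ge5$, one would like to show that, for integer $t$ and some $C_r>0$,
\begin{equation}\label{threehalves}
\bP(\ell_r>t)\sim\frac{C_r}{r^2}\Big(\frac t{r^4}\Big)^{-3/2}e^{-\lambda_rt}.
\end{equation}
Here a second critical dimension appears.

\begin{theorem}\label{prefactor}
Assume $d\ge5$.
\begin{enumerate}
\item Suppose that $2d<f'(s)<\infty$ for some $s>1$, as is the case for bounded, Poisson or geometric offspring. Then \eqref{threehalves} holds for each fixed $r\ge1$, as $t\to\infty$.
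\item If $d\le15$, then, without this extra hypothesis, there is $r_0$ such that \eqref{threehalves} holds as $t/r^4\to\infty$, uniformly in $r\ge r_0$. Moreover $C_r$ has a finite positive limit as $r\to\infty$. Under the extra hypothesis one can take $r_0=1$.
\item If $d\ge16$, then as $\eps\downarrow0$,
\[
\lim_{r\to\infty}r^2\,\bE\big[e^{(1-\eps)\lambda_r\ell_r}-1\big]=\eps^{-\beta+o(1)},\qquad\beta:=\frac4{d-6-\sqrt{d^2-20d+68}}.
\]
In particular, \eqref{threehalves} with bounded $C_r$ cannot hold uniformly in large $r$, even as an upper bound.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d\ge16$ we do not obtain an equivalent that is uniform in $r$. The last statement suggests a prefactor $(t/r^4)^{\beta-1}$ when $r$ is sent to infinity first, but we do not prove this.
\end{remark}

\paragraph{Heuristics.} After rescaling, $x\mapsto\bE_x[e^{\lambda\ell_r}]-1$ solves a discrete version of \eqref{limiteq}. When $d\ge5$, the tail is governed by the way solutions cease to exist at $\theta_\infty$. If the last solution is bounded, the branch of solutions folds back. This gives a square root singularity, hence the power $-3/2$. From dimension sixteen on, the last solution instead blows up at the center of the ball.

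When $d=4$ there is no solution for $\theta>0$. A solution starting like $w/|y|^2$, with $w$ small, explodes at a distance of about $e^{2/w}$. The BRW reaches such a distance at a cost $e^{-4/w}$, and optimizing $e^{-4/w-wT}$ gives $e^{-4\sqrt T}$. This is the strategy of long excursions found in \cite{AS,BHJ}, and the constant $4$ agrees with \cite[Theorem 1.1]{BHJ}. To get an equivalent we take $w$ complex, so that nothing explodes. We then replace the lattice, beyond a large radius, by a boundary condition that comes from an ordinary differential equation. The modified problem can be solved for $w>0$, and its solution has an exponentially small imaginary part which yields the tail.

Several of our tools are borrowed. The use of $-\Delta v=v^2$ for exponential moments in dimension four appears in \cite{BHJ}, as does a divergent expansion related to Lemma~\ref{lem.j}. The threshold sixteen is that of Joseph and Lundgren \cite{JL} for a quadratic nonlinearity. Proposition~\ref{prop.regular} adapts an estimate of Crandall and Rabinowitz \cite{CR}, whose analysis of folds we also follow. Square root singularities for positive systems of equations are familiar from the Drmota--Lalley--Woods theorem \cite[Chapter VII]{FS}.

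Sections~\ref{sec.notation} and~\ref{sec.prelim} contain the basic equation and some deterministic estimates. Low dimensions are treated in Section~\ref{sec.low}, and the exponential rate for $d\ge5$ in Section~\ref{sec.rate}. We prove Theorem~\ref{prefactor} in Section~\ref{sec.prefactor}, and end with dimension four in Section~\ref{sec.four}.

\section{Notation and basic tools}\label{sec.notation}

The constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O$, do not depend on $r$ unless $r$ has been fixed. We write $\langle y\rangle=\max(1,|y|)$, and $e_1$ is a unit vector. For $y\in\R^d$, $[y]$ is the point of $\Z^d$ with $y-[y]\in[-1/2,1/2)^d$.

Let $P$ be the transition operator of the simple random walk, and $R_f>1$ the radius of convergence of $f$. The series $\psi(u):=f(1+u)-1-u=\frac{\sigma^2}2u^2+\cdots$ has nonnegative coefficients. Set $H(x):=\bE_x[e^{\lambda\ell_r}]-1$ and $u:=PH$. Conditioning on the first generation gives
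\begin{equation}\label{basic}
H=e^{\lambda\1_{B_r}}f(1+u)-1=u+N,\qquad N:=\psi(u)+(e^\lambda-1)f(1+u)\1_{B_r}.
\end{equation}

Assume now $d\ge3$, and let $\widetilde G=\sum_{n\ge1}P^n$. Iterating $u=Pu+PN$ gives $u=\widetilde GN$, provided $u$ vanishes at infinity and the sum converges absolutely. For $\lambda\ge0$ this identity always holds in $[0,\infty]$, and also coefficient by coefficient in $\lambda$. Indeed, if only the generations before $n$ are counted, then $u^{(n)}=\sum_{i=1}^nP^iN(u^{(n-i)})$, and monotone convergence applies.

We rescale by setting $K_r:=\{y:[ry]\in B_r\}$, which has volume $|B_r|/r^d$, and
\[
\theta=2d^2\sigma^2r^4\lambda,\qquad v_{r,\theta}(y)=d\sigma^2r^2u([ry]),\qquad F_r(\theta)=d\sigma^2r^2H(0).
\]
Let $\cN_r(\theta,v)$ be $2d^2\sigma^2r^4N$, viewed as a function of the rescaled variables. For $|v|\le cr^2$ and $|\theta|\le r^4$,
\begin{equation}\label{Nexp}
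\begin{split}
\cN_r(\theta,v)&=v^2+\theta\1_{K_r}+O(r^{-2})\big(|v|^3+|\theta|(|\theta|+|v|)\1_{K_r}\big),\\
\partial_v\cN_r(\theta,v)&=2v+O(r^{-2})\big(|v|^2+|\theta|\1_{K_r}\big).
\end{split}
\end{equation}
Let $G_r$ be the integral operator on $\R^d$ with symmetric kernel $g_r(y,y')=\frac{r^{d-2}}{2d}\widetilde G([ry],[ry'])$. One has $\widetilde G>0$ and $\widetilde G(0,x)=2d\,g(x)+O(|x|^{-d})$, see \cite[Theorem 4.3.1]{LL}. Hence
\begin{equation}\label{kernel}
g_r(y,y')\asymp(|y-y'|+1/r)^{2-d},\qquad|g_r(y,y')-g(y-y')|\lesssim r^{-1}|y-y'|^{1-d}.
\end{equation}
For $v=v_{r,\theta}$, the identities $u=\widetilde GN$ and $H=u+N$ become
\begin{equation}\label{fixed}
v=\Phi_r(\theta,v):=G_r\cN_r(\theta,v),\qquad F_r(\theta)=v(0)+\frac{\cN_r(\theta,v)(0)}{2dr^2}.
\end{equation}
We allow $r=\infty$, with $G_\infty h=g*h$ and $\cN_\infty=v^2+\theta\1_\B$. For every $r\in[1,\infty]$, the equation determines recursively a formal series $\sum_{n\ge1}m_{r,n}\theta^n$ with positive coefficients, and
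\begin{equation}\label{supermult}
m_{r,n+k}\ge G_r[m_{r,n}m_{r,k}].
\end{equation}
For $\theta\ge0$ the sum of this series is $v_{r,\theta}$; when $r=\infty$, this is a definition. It is the increasing limit of the iterates of $\Phi_r(\theta,\cdot)$ started from $0$. It therefore lies below every \emph{supersolution}, that is, every $\bar v\ge0$ with $\bar v\ge\Phi_r(\theta,\bar v)$.

We use two classical results. Kato's inequality \cite{Kato} states that if $\eta$ and $\Delta\eta$ are locally integrable, then $\Delta|\eta|\ge\1\{\eta\ne0\}\Re(\bar\eta\Delta\eta)/|\eta|$ as distributions. The transfer theorem \cite[Corollary VI.1]{FS} concerns a function holomorphic in $\{|z|<z_0+\delta\}\setminus[z_0,\infty)$ and equal to $a-(b+o(1))\sqrt{1-z/z_0}$ as $z\to z_0$, with $b\neq0$. Its $n$-th Taylor coefficient is equivalent to $\frac b{2\sqrt\pi}n^{-3/2}z_0^{-n}$.

\section{Preliminary results}\label{sec.prelim}

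\subsection{The limiting equation in dimension five and higher}

Here $d\ge5$, and we write $v_\theta=v_{\infty,\theta}$. Products and convolutions preserve the class of nonnegative, radial, nonincreasing functions, so each $m_{\infty,n}$ is in this class. In particular $\theta_\infty$ is the radius of convergence of $v_\theta(0)$. Since $g*\langle y\rangle^{4-2d}\lesssim\langle y\rangle^{2-d}$, the function $\sqrt{\theta_0}\langle y\rangle^{2-d}$ is a supersolution at $\theta_0$, for some small $\theta_0>0$. Thus $\theta_\infty>0$. Recall also that
\begin{equation}\label{power}
g*|y|^{-b-2}=\frac{|y|^{-b}}{b(d-2-b)},\qquad0<b<d-2.
\end{equation}

\begin{lemma}\label{lem.boot}
Let $\theta>0$.
\begin{enumerate}
\item If $v_\theta\lesssim\min(|y|^{-2+a},|y|^{-2-a})$ for some $a>0$, then $v_\theta\asymp\langle y\rangle^{2-d}$.
\item If $v_\theta(e_1)<\infty$, then $v_{\theta'}\asymp\langle y\rangle^{2-d}$ for each $\theta'\in(0,\theta)$. In particular $v_\theta(e_1)$ has radius of convergence $\theta_\infty$.
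\end{enumerate}
\end{lemma}

\begin{proof}
The exponents $b\in(0,d-2)$ for which $v_\theta\lesssim|y|^{-b}$ form an interval with $2$ in its interior. By \eqref{limiteq} and \eqref{power}, if it contains $b$ then it contains $2b-2$, as long as $2b-2\in(0,d-2)$. So it is all of $(0,d-2)$. Then $v_\theta^2\lesssim\min(|y|^{-1},|y|^{-d-1/2})$, and \eqref{limiteq} gives the first claim.

If $v_\theta(y)=\infty$ for some $y\ne0$, then $v_\theta$ is infinite on a ball, hence everywhere. In the second claim $v_\theta$ is thus finite off the origin. Keeping only $|y'|\le|y|$ in the convolution gives $v_\theta(y)\ge c|y|^2v_\theta(y)^2$, so that $v_\theta\lesssim|y|^{-2}$. By H\"older's inequality for the series,
\[
v_{\theta^{1-a}\theta_0^a}\le v_\theta^{1-a}v_{\theta_0}^a\lesssim\min(|y|^{-2+a},|y|^{-2-a}),\qquad 0<a<1.
\]
We conclude by the first claim, with $a$ small.
\end{proof}

\subsection{Potentials in dimension four}\label{sec.pot}

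Here $d=4$. We write $s=s(y):=\log\langle y\rangle$ and $D_s:=\{|y|<e^s\}$. Note that $K_r\subset\{|y|\le2\}$ and $|K_r|\asymp1$. By \eqref{kernel}, the function $\gamma:=4\pi^2|K_r|^{-1}G_r\1_{K_r}$ satisfies
\[
\gamma(y)\asymp\langle y\rangle^{-2},\qquad\gamma(y)=\langle y\rangle^{-2}+O(\langle y\rangle^{-3}).
\]

\begin{lemma}\label{lem.pot}
\begin{enumerate}
\item[(a)] If $|h(y)|\le\langle y\rangle^{-4}m(s(y))$ for all $y$, with $m$ bounded, then
\[
\Big|G_rh(y)-\frac{\gamma(y)}{4\pi^2}\int_{D_s}h\Big|\lesssim\langle y\rangle^{-2}\sup_{s'\ge0}e^{-\frac34|s-s'|}m(s').
\]
\item[(b)] If $|h|\le\langle y\rangle^{-2}$ and $h$ has bounded support, then $G_rh(y)=\frac1{4\pi^2}\int_{D_s^c}h(y')|y'|^{-2}dy'+O(1)$.
\item[(c)] If $|h|\le\langle y\rangle^{-4}$ and $h$ is radial, then
\[
G_rh(y)=\frac1{4\pi^2}\int\frac{h(y')\,dy'}{\max(|y|,|y'|)^2}+O(\langle y\rangle^{-5/2}).
\]
If moreover $h=0$ on $D_k$, the error is $O(e^{-5k/2})$ on $D_k$.
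\end{enumerate}
\end{lemma}

\begin{proof}
For (a), when $|y|\ge2$ and $|y'|\le|y|/2$, use $|g_r(y,y')-\gamma(y)/4\pi^2|\lesssim\langle y'\rangle\langle y\rangle^{-3}$. Elsewhere bound the two terms separately. The region $s'\le s(y')\le s'+1$ then contributes at most $C\langle y\rangle^{-2}e^{-|s-s'|}\sup_{[s',s'+1]}m$.

For (b), the region $|y'|\le2\langle y\rangle$ contributes $O(1)$ to both sides. Outside it, $|g_r(y,y')-g(y')|\lesssim\langle y\rangle|y'|^{-3}$.

In (c) the main term is $g*h$, by Newton's theorem. The error is at most $C\int|y-y'|^{-3}|h(y')|dy'$, which is $O((1+s)e^{-3s})$ in the first case and $O(e^{-3k})$ in the second.
\end{proof}

\subsection{An invariant curve}

Radial solutions of $-\Delta v=v^2$ in $\R^4$ will be described by the system $M'=\frac12(M+J)^2$, $J'=2J-M'$. We need an invariant curve $J=j(M)$ of this system. Such curves belong to the classical theory of saddle-nodes \cite{MR}; we give a direct construction.

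\begin{lemma}\label{lem.j}
There is a holomorphic function $j$ on a sector $\mathcal S=\{0<|M|<c,\ -\frac\pi8<\arg M<\frac{9\pi}8\}$ with
\begin{equation}\label{jeq}
(1+j')(M+j)^2=4j,\qquad j(M)=M^2/4+O(|M|^3),\qquad j'(M)=O(|M|).
\end{equation}
Moreover, $\Im j(M)\sim\mathsf S\,M^{-4}e^{-4/M}$ as $M\downarrow0$, for some real $\mathsf S\ne0$.
\end{lemma}

\begin{proof}
With $\zeta=1/M$ and $j=M^2q(\zeta)$, the equation reads
\[
q'=1+\frac{2q}\zeta-\frac{4q}{(1+q/\zeta)^2}=:1-4q+\frac{b(\zeta,q)}\zeta,\qquad b=2q+8q^2+O(1/|\zeta|).
\]
We solve $q(\zeta)=\frac14+\int_\infty^\zeta e^{4(\zeta'-\zeta)}b(\zeta',q(\zeta'))\,d\zeta'/\zeta'$ in two domains. In $\{\operatorname{dist}(\zeta,\R_+)>A\}$ we integrate along $\zeta-\R_+$. In $\{\Im(e^{-i\pi/4}\zeta)<-A\}$ we integrate along $\zeta-e^{i\pi/4}\R_+$. For $A$ large, both maps are contractions on the holomorphic functions bounded by $1$. Their fixed points are $1/4+O(1/|\zeta|)$, and the first one is real on the negative axis.

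The difference $\delta$ of two solutions of this form satisfies
\begin{equation}\label{stokes}
\delta'=\big(-4+6/\zeta+O(|\zeta|^{-2})\big)\delta.
\end{equation}
Nonzero solutions of \eqref{stokes} are unbounded on the ray $\arg\zeta=-5\pi/8$, so our two solutions agree there. They thus define $q$ for $-9\pi/8<\arg\zeta<\pi/8$ and $|\zeta|$ large, which gives \eqref{jeq}. Applying \eqref{stokes} to $q(\zeta)-\overline{q(\bar\zeta)}$ on the positive axis gives $\Im q(\zeta)=\mathsf S\zeta^6e^{-4\zeta}(1+o(1))$, for some real $\mathsf S$.

Suppose $\mathsf S=0$. Then $q$ is real on both half-axes. By reflection it is single-valued and bounded near infinity, so $j$ is holomorphic at $0$. The function $p(x)=\sum_{n\ge2}p_nx^n$ defined by $p(M+j(M))=2j(M)$ is then holomorphic at $0$, and \eqref{jeq} gives $2p=x^2+pp'$. Thus $p_2=1/2$ and $2p_n=\sum_{i+k=n+1}kp_ip_k$ for $n\ge3$. All the $p_n$ are positive and $p_n\ge(n-1)p_{n-1}/4$, so the series diverges. This is a contradiction.
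\end{proof}

\section{Proof of Theorem~\ref{main} in low dimension}\label{sec.low}

Let $d\le3$, and take any sequence $(r,t)$ with $t/r^4\to\infty$. Define $R$ by $R^{4-d}=t/(2d^2\sigma^2|B_r|)$, so that $R/r\to\infty$. In this section a lattice function is viewed as a function of $y\in\R^d$ through $x=[Ry]$. Fix $s>0$, on which constants may depend, take $\lambda=-s/t$, and put
\[
W_s=-d\sigma^2R^2H,\quad U=PW_s,\quad\Psi=2d^2\sigma^2R^4\psi(u),\quad\Sigma=t(1-e^{-s/t})f(1+u)\delta_R,
\]
where $\delta_R=R^d\1_{B_r}/|B_r|$ is a probability density. With $\eps=1/(2dR^2)$ and the Markov operator $\kk_R=\eps\sum_{n\ge0}(1-\eps)^nP^n$, equation \eqref{basic} reads
\begin{equation}\label{loweq}
W_s=\kk_R[U-\Psi+\Sigma].
\end{equation}
Let $\fg(a)$ be $1$, $\log(2+1/a)$ or $1+1/a$, for $d=1,2,3$ respectively. By the Gaussian upper bound on $P^n$, the kernels of $\kk_R$ and $P\kk_R$ are at most $C\fg(|y-y'|+1/R)e^{-c|y-y'|}$. By the local limit theorem they converge, locally uniformly off the diagonal, to the kernel $\kk(y-y')$ of $(1-\Delta)^{-1}$.

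\paragraph{Away from the origin.} We have $0\le\Sigma\le s\delta_R$. Also $\psi(u)\asymp u^2$ on $[-1,0]$, so that $U-\Psi\le U-cU^2\le C$. Hence \eqref{loweq} gives
\begin{equation}\label{lowbound}
0\le W_s,U\lesssim\fg(|y|+r/R),\qquad|u|\lesssim R^{-2}\fg(r/R)\to0.
\end{equation}
Along a subsequence, $(U-\Psi)/\fg(|y|)^2$ converges weakly-$*$ in $L^\infty$. Then $W_s$ and $U$ converge pointwise off the origin to the same function $V$. By dominated convergence $V=s\kk+\kk*(V-V^2)$, so that
\[
-\Delta V+V^2=s\delta_0,\qquad0\le V\lesssim\fg(|y|).
\]
This problem has only one solution $V_s$. Indeed, by Kato's inequality the modulus $D$ of the difference of two solutions satisfies $\Delta D\ge D^2$. So $(a-\Delta)D\le a^2/4$, and hence $D\le a/4$, for every $a>0$. The whole sequence therefore converges. Uniqueness also gives $V_s(y)=s^{2/(4-d)}V_1(s^{1/(4-d)}y)$.

\paragraph{At the origin.} We claim that there are polynomials $p_{r,t}$, of degree at most two and vanishing at $0$, such that for each $s\ge0$,
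\begin{equation}\label{lowclaim}
W_s(0)-p_{r,t}(s)\to\Xi(s):=\begin{cases}6(s/24)^{2/3}&\text{if }d=1,\\-s\log s/(4\pi)&\text{if }d=2,\\s^2\log s/(16\pi^2)&\text{if }d=3.\end{cases}
\end{equation}
Let first $d\le2$. By \eqref{lowbound}, $\kk_R[\Sigma-s\delta_R](0)\to0$, and dominated convergence gives
\[
W_s(0)-s\kk_R\delta_R(0)\to\kk*(V_s-V_s^2)(0)=\lim_{y\to0}(V_s-s\kk)(y).
\]
For $d=1$ we have $V_s=6(|y|+(24/s)^{1/3})^{-2}$. For $d=2$ we use the scaling of $V_s$ and $\kk(y)=\frac1{2\pi}\log\frac1{|y|}+\text{const}+o(1)$. In both cases \eqref{lowclaim} follows.

For $d=3$, let $U_1=P\kk_R\delta_R$. By \eqref{loweq} and \eqref{lowbound}, $|U-sU_1|\lesssim\log(2+(|y|+r/R)^{-1})$. Since $1/t$ and $u$ are $O(1/R)$,
\[
\Sigma=s\delta_R\Big(1-\frac s{2t}-\frac{sU_1}{3\sigma^2R^2}+O\Big(\frac{\log R}{R^2}\Big)\Big),\qquad\Psi=U^2\big(1+O(1/R)\big).
\]
The two error terms contribute $O(R^{-1}\log R)$ to $W_s(0)$. So up to a polynomial as above and $o(1)$, $W_s(0)$ equals $\kk_R[U-U^2+s^2U_1^2](0)$. By dominated convergence this tends to
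\[
\kk*(V_s-V_s^2+s^2\kk^2)(0)=\lim_{y\to0}\big(V_s-s\kk+s^2\kk*\kk^2\big)(y).
\]
Here $\kk(y)=e^{-|y|}/(4\pi|y|)$ and $\kk*\kk^2(y)=\frac1{16\pi^2}\log\frac1{|y|}+\text{const}+o(1)$. The scaling of $V_s$ now gives \eqref{lowclaim}. (This logarithmic term in $V_s$ is known, see \cite{Hong}.)

\paragraph{Conclusion.} We have $W_s(0)=\int(1-e^{-sx})\nu_R(dx)$, with $\nu_R=d\sigma^2R^2\bP(\ell_r/t\in\cdot)$. On the other hand $\Xi'''(s)=\int x^3e^{-sx}\nu(dx)$, where $\nu$ is the measure on $(0,\infty)$ given by
\[
\nu(x,\infty)=b_dx^{-2/(4-d)},\qquad b_1=\frac{6\cdot24^{-2/3}}{\Gamma(1/3)},\quad b_2=\frac1{4\pi},\quad b_3=\frac1{16\pi^2}.
\]
Take the third finite difference in $s$, with step one, in \eqref{lowclaim}. It shows that $\int e^{-sx}(1-e^{-x})^3\nu_R(dx)$ converges to the same integral against $\nu$, for all $s\ge0$, including $s=0$. The finite measures $(1-e^{-x})^3\nu_R$ thus converge weakly, and $d\sigma^2R^2\bP(\ell_r>t)\to b_d$. Substituting the value of $R$ gives the result.\hfill$\square$

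\section{Proof of Theorem~\ref{main} in dimension five and higher}\label{sec.rate}

Let $\cX$ be the Banach space of bounded complex Borel functions in $L^{9/4}(\R^d)$, with norm $\|v\|=\sup|v|+\|v\|_{9/4}$. The functions $|y|^{2-d}$ and $|y|^{1-d}$ belong to $L^1+L^{9/5}$. So Young's inequality and \eqref{kernel} give
\begin{equation}\label{bilinear}
\|G_r[v_1v_2]\|\lesssim\|v_1\|\|v_2\|,\qquad\|(G_r-G_\infty)[v_1v_2]\|\lesssim r^{-1}\|v_1\|\|v_2\|.
\end{equation}
Thus $\Phi_\infty$ is holomorphic from $\mathbb C\times\cX$ to $\cX$, and so is $\Phi_r$ on the open set where $\sup|1+v/(d\sigma^2r^2)|<R_f$. Since the volume of $K_r\triangle\B$ tends to zero, \eqref{Nexp} shows that $\Phi_r\to\Phi_\infty$ uniformly on bounded sets. By induction, $m_{r,n}\to m_{\infty,n}$ in $\cX$ for each $n$.

For $r<\infty$, let $\theta_r$ be the radius of convergence of $v_{r,\theta}(0)$. If $u(0)=\widetilde GN(0)$ is finite, then $N$, $u$ and $H$ are finite everywhere. Also $H\ge u$ coefficient by coefficient. Hence $\theta_r=2d^2\sigma^2r^4\lambda_r$.

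\begin{proposition}\label{prop.rate}
One has $\theta_r\in(0,\infty)$ for all $r\in[1,\infty]$, and $\theta_r\to\theta_\infty$. Locally uniformly in $|\theta|<\theta_\infty$, $v_{r,\theta}\to v_{\infty,\theta}$ in $\cX$ and $F_r(\theta)\to v_{\infty,\theta}(0)$. For each $\eps\in(0,1)$, and all $r,n\ge1$,
\begin{equation}\label{twobounds}
F_r((1-\eps)\theta_r)\le C_\eps,\qquad m_{r,n}(0)\ge c_\eps((1+\eps)\theta_r)^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $0<\theta<\theta'<\theta_\infty$, $a=\sqrt{\theta/\theta'}$ and $\bar v=av_{\infty,\theta'}$. Then $\Phi_\infty(\theta,\bar v)=a\bar v$, and $\bar v\asymp\langle y\rangle^{2-d}$ by Lemma~\ref{lem.boot}. By \eqref{Nexp} and \eqref{kernel}, $|\Phi_r(\theta,\bar v)-\Phi_\infty(\theta,\bar v)|\le o(1)\langle y\rangle^{2-d}$ as $r\to\infty$. So for large $r$, $\bar v$ is a supersolution and $v_{r,\theta}\le\bar v$. This gives $\liminf\theta_r\ge\theta_\infty$. It also gives $\|m_{r,n}\|\le\|\bar v\|\theta^{-n}$, and hence the convergence of $v_{r,\theta}$ and $F_r$. As $\ell_r$ increases with $r$, every $\theta_r$ is positive.

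Let $\underline m_{r,n}$ be the infimum of $m_{r,n}$ over $|y|\le1$. By \eqref{supermult}, $\underline m_{r,n+k}\ge c\,\underline m_{r,n}\underline m_{r,k}$. Taking $k=1$ shows that every $\theta_r$ is finite. Let $\theta>\theta_\infty$. By Lemma~\ref{lem.boot} there is $k$ with $c\,\underline m_{\infty,k}\theta^k\ge2$. Then for large $r$ we have $c\,\underline m_{r,k}\theta^k\ge1$, and so for all $n$,
\[
\underline m_{r,n}\theta^n\ge\min_{i\le k}\underline m_{r,i}\theta^i\ge c_\theta>0.
\]
This proves $\theta_r\to\theta_\infty$, and \eqref{twobounds} for $r\ge r(\eps)$.

Only finitely many sets $B_r$ remain. For each of them the first bound is clear. The second follows as above from $m_{r,n+k}(0)\ge c(r)m_{r,n}(0)m_{r,k}(0)$.
\end{proof}

To finish the proof of the theorem, let $p(x)=r^2\bP(\lambda_r\ell_r>x)$. By \eqref{twobounds},
\[
\int_0^\infty e^{(1-\eps)x}p(x)dx\le C_\eps,\qquad\int_0^\infty x^np(x)dx\ge c_\eps\,n!\,(1+\eps)^{-n}.
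\]
The first inequality gives the upper bound, because $p$ is nonincreasing. Now fix a small $\delta$, and take $\eps$ much smaller than $\delta^2$. If $|x-n|\ge\delta n$, then $x^ne^{-(1-\eps)x}\le(n/e)^ne^{-\delta^2n/4}$. So such $x$ carry a vanishing fraction of the second integral, and for large $n$,
\[
2\delta n\,((1+\delta)n)^n\,p((1-\delta)n)\ge\tfrac12c_\eps(n/e)^n(1+\eps)^{-n}.
\]
Thus $p((1-\delta)n)\ge e^{-(1+2\delta)n}$ for large $n$, uniformly in $r$. This is the lower bound.\hfill$\square$

\section{Proof of Theorem~\ref{prefactor}}\label{sec.prefactor}

For $\rho\in[1,\infty]$, write $v^*_\rho=v_{\rho,\theta_\rho}$. We call $\rho$ \emph{regular} if $v^*_\rho\in\cX$ and, in case $\rho<\infty$, $1+\sup v^*_\rho/(d\sigma^2\rho^2)<R_f$.

\subsection{Regularity}

\begin{proposition}\label{prop.regular}
If $2d<f'(s)<\infty$ for some $s>1$, every finite $r$ is regular. If $5\le d\le15$, then $\infty$ is regular.
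\end{proposition}

\begin{proof}
Let $0<\lambda<\lambda_r$, and kill the particles that leave a large cube $D\supset B_r$. For now $H$ and $u$ refer to the killed process. Then $H=0$ outside $D$, and \eqref{basic} holds on $D$. On $D$ the function $\dot H=\partial_\lambda H$ is positive and satisfies $\dot H\ge f'(1+u)P\dot H$, where $f'(1+u)=1+\psi'(u)\ge1$. Using this twice, and $P^2(x,x)=1/(2d)$, gives
\begin{equation}\label{fprime}
f'(1+u)\le2d
\end{equation}
at interior points of $D$. Since $u$ increases with $D$, this holds everywhere.

Write $\mathcal E(h_1,h_2)=\sum h_1(I-P)h_2$. For $h$ supported in $D$, the arithmetic-geometric mean inequality gives $\sum hPh\le\sum_Dh^2P\dot H/\dot H$. Hence $\mathcal E(h,h)\ge\sum h^2\psi'(u)/(1+\psi'(u))$. Let $\alpha>1/2$ and $c_\alpha=\alpha^2/(2\alpha-1)$. By Cauchy--Schwarz, $(a^\alpha-b^\alpha)^2\le c_\alpha(a-b)(a^{2\alpha-1}-b^{2\alpha-1})$ for $a,b\ge0$. So $\mathcal E(H^\alpha,H^\alpha)\le c_\alpha\sum_DNH^{2\alpha-1}$, and we obtain
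\begin{equation}\label{CR}
\sum_D\Big(\frac{\psi'(u)H}{1+\psi'(u)}-c_\alpha\psi(u)\Big)H^{2\alpha-1}\le c_\alpha(e^\lambda-1)\sum_{B_r}f(1+u)H^{2\alpha-1}.
\end{equation}
We have $H\ge u+\psi(u)$ and $u\psi'(u)\ge2\psi(u)$. For $\alpha=1$, the bracket is therefore at least $\psi(u)/(2d)\gtrsim u^2$. If $|\alpha-2|<\sqrt2$, then $c_\alpha<2$, and the bracket is at least $cu^2$ wherever $u\le c$, with $c$ depending on $\alpha$.

Fix $r$, and assume the hypothesis on $f'$. By \eqref{fprime}, $1+u$ stays below a constant smaller than $R_f$. So the right side of \eqref{CR} is bounded uniformly in $D$ and $\lambda<\lambda_r$. The choice $\alpha=1$ bounds $\sum_Du^3$, hence the number of sites where $u>c$. The choice $\alpha=5/8$ then bounds $\sum_Du^{9/4}$. By monotone convergence, $r$ is regular.

Next fix $\theta<\theta_\infty$, and $q=2\alpha+1$ with $|q-5|<2\sqrt2$. By Proposition~\ref{prop.rate}, $\sup u\to0$ as $r\to\infty$. Letting $D\uparrow\Z^d$ in \eqref{CR} gives $\sum u^q\le C_q\lambda\sum_{B_r}(u+\lambda)^{q-2}$ for large $r$. We rescale and let $r\to\infty$, to get
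\[
\int v_{\infty,\theta}^q\le C_q\theta\int_\B v_{\infty,\theta}^{q-2},
\]
with $C_q$ independent of $\theta$. By H\"older's inequality and monotone convergence, $v_\infty^*\in L^q$. Being radial and nonincreasing, it is $O(|y|^{-d/q})$. When $5\le d\le15$ we may take $q$ on either side of $d/2$, and Lemma~\ref{lem.boot} concludes.
\end{proof}

\subsection{The singularity at a regular radius}

Let $\rho$ be regular. Then $v_\rho^*$ vanishes at infinity, and $v_{\rho,\theta}\to v_\rho^*$ in $\cX$ as $\theta\uparrow\theta_\rho$. Indeed, for $\rho<\infty$ these are lattice functions in $L^{9/4}$, and for $\rho=\infty$ both $v^*_\infty$ and $v^*_\infty-v_{\infty,\theta}$ are radial and nonincreasing. Set
\[
V:=\partial_v\cN_\rho(\theta_\rho,v_\rho^*)>0,\qquad\cL\eta:=G_\rho[V\eta].
\]
For any $h\in\cX$ vanishing at infinity, the operator $G_\rho[h\,\cdot]$ is compact on $\cX$. This is because it has finite rank when $\rho<\infty$ and $h$ has bounded support, and \eqref{bilinear} allows us to approximate. In particular $\cL$ is compact.

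\begin{lemma}\label{lem.PF}
The kernel of $I-\cL$ is spanned by a positive function $\varphi$.
\end{lemma}

\begin{proof}
If $I-\cL$ were invertible, the implicit function theorem would continue $v_{\rho,\theta}(0)$ analytically beyond $\theta_\rho$, against Pringsheim's theorem. So the kernel is nontrivial.

For $0<\theta<\theta_\rho$, let $V_\theta=\partial_v\cN_\rho(\theta,v_{\rho,\theta})$ and $\dot v=\partial_\theta v_{\rho,\theta}>0$. Then $G_\rho[V_\theta\dot v]\le\dot v$. By Schur's test, $V_\theta^{1/2}G_\rho V_\theta^{1/2}$ has norm at most one on $L^2$. By monotone convergence, so has $\mathcal K=V^{1/2}G_\rho V^{1/2}$. If $\eta=\cL\eta$ is real, then $h=V^{1/2}\eta$ is in $L^2$, and
\[
\textstyle\int h^2=\int h\,\mathcal Kh\le\int|h|\,\mathcal K|h|\le\int h^2.
\]
As $\mathcal K$ has a positive kernel, $h$ has constant sign almost everywhere. So $\eta=\cL\eta$ is zero or has a strict constant sign. The kernel is thus one-dimensional.
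\end{proof}

Normalize $\varphi$ by $\int V\varphi^2=1$, and let $\Pi(\eta)=\int V\varphi\eta$. This is a continuous linear form with $\Pi\cL=\Pi$ and $\Pi(\varphi)=1$. By the Fredholm alternative, $I-\cL$ is invertible on $\ker\Pi$.

\begin{lemma}\label{lem.fold}
There is a holomorphic $\cX$-valued function $\cV_\rho$ near $0$, with $\cV_\rho'(0)$ a negative multiple of $\varphi$, such that $v_{\rho,\theta}=\cV_\rho(\sqrt{\theta_\rho-\theta})$ for $\theta\le\theta_\rho$ close to $\theta_\rho$. If $\rho=\infty$, then all large $r$ are regular, and the functions $\cV_r$ are defined on a common disc, where they converge uniformly to $\cV_\infty$.
\end{lemma}

\begin{proof}
Below, $r$ stands for $\rho$ or, if $\rho=\infty$, for any large radius. Write $v=v_\rho^*+z\varphi+\eta$ with $\eta\in\ker\Pi$. Since $\Pi(\partial_\theta\Phi_\rho)>0$, the differential of $v-\Phi_\rho(\theta,v)$ with respect to $(\theta,\eta)$ is invertible at $(\theta_\rho,v^*_\rho)$. By the implicit function theorem, the solutions of $v=\Phi_r(\theta,v)$ in a fixed neighborhood of that point are given by holomorphic functions $\theta=\Theta_r(z)$ and $\eta=\eta_r(z)$ on a fixed disc. These are real for real $z$. If $\rho=\infty$ they converge uniformly as $r\to\infty$, because $\Phi_r$ and its derivatives do. Differentiating the equation and applying $\Pi$ gives
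\[
\Theta_\rho'(0)=0,\qquad\eta_\rho'(0)=0,\qquad\Theta_\rho''(0)=-\frac{\Pi(\partial_v^2\Phi_\rho(\varphi,\varphi))}{\Pi(\partial_\theta\Phi_\rho)}<0.
\]
Thus $\Theta_r$ has a single critical point near $0$, which is real and nondegenerate. We can write $\Theta_r=\hat\theta_r-\zeta^2$, where $\zeta$ is a holomorphic coordinate, real and decreasing for real $z$, which also converges as $r\to\infty$. Let $\cV_r(\zeta)$ be the corresponding solution $v$.

As $\theta\uparrow\theta_\rho$, $v_{\rho,\theta}$ enters our neighborhood, with $z<0$. This proves the first claim. Let $\rho=\infty$. By Proposition~\ref{prop.rate}, $v_{r,\theta}=\cV_r((\hat\theta_r-\theta)^{1/2})$ for large $r$ and $\theta$ in a fixed compact interval to the left of $\theta_\infty$. By analyticity this persists up to $\min(\theta_r,\hat\theta_r)$. At $y=0$, the left side has its first singularity at $\theta_r$, and the right side at $\hat\theta_r$. Hence $\theta_r=\hat\theta_r$ and $v_r^*=\cV_r(0)$.
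\end{proof}

By \eqref{fixed}, $F_r(\theta)$ is then a holomorphic function of $\sqrt{\theta_r-\theta}$ near $0$, with
\begin{equation}\label{sqrt}
F_r(\theta)=F_r(\theta_r)-\beta_r\sqrt{\theta_r-\theta}+O(|\theta_r-\theta|),\qquad\beta_r>0.
\end{equation}
If $\rho=\infty$, these functions converge on a common disc, and $\beta_r\to\beta_\infty>0$.

We next exclude other singularities. Let $r<\infty$ be regular. For $x\ge0$ and $0<\Re\theta\le\theta_r$ we have $|e^{\theta x}-1|\le\frac{|\theta|}{\Re\theta}(e^{\theta_rx}-1)$. Hence
\begin{equation}\label{dom}
|v_{r,\theta}|\le\frac{|\theta|}{\Re\theta}\,v_r^*,\qquad\Re v_{r,\theta}\le v_r^*,
\end{equation}
and $|1+u|$ is at most its value at $\theta_r$. So in this strip $v_{r,\theta}$ lies in the domain of $\Phi_r$, solves \eqref{fixed}, and is continuous in $\theta$ with values in $\cX$.

\begin{lemma}\label{lem.aper}
Let $\theta=\theta_r+i\xi$ and $\mathcal I_{r,\xi}=I-\partial_v\Phi_r(\theta,v_{r,\theta})$. If $r<\infty$ is regular and $e^\lambda\notin\R_+$, then $\mathcal I_{r,\xi}$ is invertible. If $\infty$ is regular, then $\|\mathcal I_{r,\xi}^{-1}\|$ stays bounded as $r\to\infty$, locally uniformly in $\xi\ne0$.
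\end{lemma}

\begin{proof}
We use the following observation. Suppose that $\eta\in\cX$ and
\begin{equation}\label{subsol}
|\eta|\le G_\rho[\widetilde V|\eta|],\qquad\text{where }\widetilde V\in\cX,\ \widetilde V\le V,\text{ and $\widetilde V<V$ on a set of positive measure}.
\end{equation}
Applying $\Pi$ shows that $(V-\widetilde V)\eta=0$ and $|\eta|=\cL|\eta|$ almost everywhere. Since $\cL$ has a positive kernel, $\eta=0$.

Let $\rho=r<\infty$ and $\mathcal I_{r,\xi}\eta=0$. On the lattice this gives $\eta=P[a\eta]$, with $a=e^{\lambda\1_{B_r}}f'(1+u)$. Iterating $|\eta|\le P|\eta|+P[(|a|-1)|\eta|]$ gives \eqref{subsol} with $\widetilde V=2dr^2(|a|-1)$. The inequality $\widetilde V\le V$ is strict far from $B_r$. Indeed, from there $\ell_r$ takes both values $0$ and $1$ with positive probability, so $|1+u|$ is strictly smaller than at $\theta_r$. The first claim follows by the Fredholm alternative.

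For the second, let $r_n\to\infty$, $\xi_n\to\xi\ne0$, and $v_n=v_{r_n,\theta_{r_n}+i\xi_n}$. By \eqref{dom} and Lemma~\ref{lem.fold}, $(v_n)$ is bounded in $\cX$, and $\limsup_n\|v_n\1_{|y|>A}\|\to0$ as $A\to\infty$. Moreover $v_n=\Phi_\infty(\theta_\infty+i\xi,v_n)+o(1)$, and $G_\infty[\1_{|y|\le A}\,\cdot]$ is compact. So a subsequence converges to some $\tilde v$, with
\[
\tilde v=g*\big(\tilde v^2+(\theta_\infty+i\xi)\1_\B\big),\qquad\Re\tilde v\le v_\infty^*,\qquad|\tilde v|\lesssim v_\infty^*.
\]
If $\Re\tilde v=v_\infty^*$ almost everywhere, the real part of this equation gives $\Im\tilde v=0$, and then $\xi=0$. So $\widetilde V=2\Re\tilde v$ is as required in \eqref{subsol}.

It suffices to show that the limiting operator $I-G_\infty[2\tilde v\,\cdot]$ is injective. If $\eta$ is in its kernel, then $|\eta|-g*(\widetilde V|\eta|)$ is subharmonic by Kato's inequality. It belongs to $L^{9/4}$, so it is nonpositive. Hence \eqref{subsol} holds and $\eta=0$.
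\end{proof}

\subsection{Proof of the first two parts}

Fix a regular $r<\infty$, and consider $\sum_t\bP(\ell_r>t)z^t=(\bE[z^{\ell_r}]-1)/(z-1)$. By Lemma~\ref{lem.aper} and the implicit function theorem, this series continues analytically across the circle $|z|=e^{\lambda_r}$, except at $z=e^{\lambda_r}$. There it has the singularity \eqref{sqrt}. The transfer theorem gives \eqref{threehalves} for this $r$. With Proposition~\ref{prop.regular}, the first part follows.

Let $d\le15$, so that $\infty$ is regular. We argue as in the Wiener--Ikehara theorem. Set
\[
q_r(x)=d\sigma^2r^2e^{\theta_rx}\,\bP(\ell_r>2d^2\sigma^2r^4x)\1\{x>0\}.
\]
Its Fourier transform is $\hat q_r(\xi)=F_r(\theta_r+i\xi)/(\theta_r+i\xi)$. In particular $\int q_r$ is bounded for large $r$. The density $p(x)=\frac1{2\sqrt\pi}x^{-3/2}e^{-1/(4x)}$ on $\R_+$ has transform $e^{-\sqrt{-i\xi}}$. Put $b_r=\beta_r/\theta_r$. Near $\xi=0$, $\hat q_r-b_r\hat p$ is a uniformly bounded holomorphic function of $\sqrt{-i\xi}$ with no linear term. Away from $0$ we differentiate \eqref{fixed} twice and use Lemma~\ref{lem.aper}. Thus on any compact interval, $\hat q_r-b_r\hat p$ is bounded in $C^1$ and has second derivative $O(|\xi|^{-1/2})$, uniformly in large $r$.

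Given $\delta\in(0,1)$, choose a Schwartz probability density $\kappa$, with compactly supported Fourier transform and mass at least $1-\delta$ in $[-\delta,\delta]$. Two integrations by parts give $(q_r-b_rp)*\kappa(x)=O(x^{-2})$. Hence
\[
q_r*\kappa(x)\sim b_\infty p(x)\qquad\text{as }r,x\to\infty.
\]
Since $e^{-\theta_rx}q_r(x)$ is nonincreasing on $\R_+$,
\[
q_r*\kappa(x-\delta)\ge(1-\delta)e^{-2\delta\theta_r}q_r(x).
\]
With $\delta=1/2$ this gives $q_r(x)\le Cx^{-3/2}$ for large $r$ and $x$. Using this bound, for any $\delta$,
\[
q_r*\kappa(x+\delta)\le e^{2\delta\theta_r}q_r(x)+C\delta x^{-3/2}+C\sup_{y\ge x/2}\kappa(y).
\]
Letting $\delta\to0$ in the last two displays, we get $q_r(x)\sim b_\infty p(x)$ as $r,x\to\infty$ jointly.

By Lemma~\ref{lem.fold}, all $r$ beyond some $r_0$ are regular, so \eqref{threehalves} holds for each of them. The joint limit shows that $C_r$ converges to a positive constant. It also gives uniformity, since a bounded range of radii yields only finitely many sets $B_r$.\hfill$\square$

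\subsection{Dimension sixteen and higher}

For $0<\theta<\theta_\infty$, write $v=v_{\infty,\theta}$, $\dot v=\partial_\theta v$ and $a=a(\theta)=v(0)$. Let $w_*=2(d-4)$. The function $w(s)=e^{2s}v(e^se_1)$ satisfies
\[
w''+(d-6)w'-w_*w+w^2+\theta e^{4s}\1\{s<0\}=0,\qquad w,w'\to0\text{ as }s\to-\infty.
\]
As $d\ge16$, the polynomial $x^2-(d-6)x+w_*$ has two roots $0<\alpha<\alpha'$, and $\beta=2/\alpha$. The function $z=w_*-w$ satisfies $(\partial_s+\alpha)(\partial_s+\alpha')z\ge z^2\ge0$. Integrating twice from $-\infty$ gives $z>0$, that is, $v<w_*|y|^{-2}$. With $h=|y|^{-(d-2)/2}$, \eqref{power} then gives
\begin{equation}\label{hardy}
g*(2vh)\le\frac{8w_*}{(d-2)^2}\,h,\qquad\text{and}\quad\frac{8w_*}{(d-2)^2}<1.
\end{equation}
Now $\dot v=g*(2v\dot v+\1_\B)$, and $\sup\dot v/h<\infty$ by Lemma~\ref{lem.boot}. So \eqref{hardy} gives $\dot v\le Ch$, hence $v\le Ch$, uniformly in $\theta$. If $a(\theta)$ were bounded, Lemma~\ref{lem.boot} would make $\infty$ regular. But \eqref{hardy} and Schur's test would then give $\|\mathcal K\|<1$, against Lemma~\ref{lem.PF}. Thus $a\to\infty$ as $\theta\uparrow\theta_\infty$.

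Let $s_0=-\frac12\log a$. We claim that $w$ is arbitrarily close to $w_*$ on $[s_0+A,-A]$, if $A$ and then $a$ are large. Consider $E=w'^2/2+w^3/3-w_*w^2/2$. On $\{w\ge0\}$ it is proper, with a unique minimum at $(w,w')=(w_*,0)$. For $s<0$,
\[
E'=-(d-6)w'^2-\theta e^{4s}w'\le Ce^{8s}.
\]
The function $a^{-1}v(a^{-1/2}y)$ converges locally in $C^1$ to the radial solution of $-\Delta U=U^2$ with $U(0)=1$. So $w(s_0+\cdot)$ converges to a nonzero, nonnegative orbit of the equation with $\theta=0$, issued from $(0,0)$. Along this orbit $E$ decreases strictly, so the orbit tends to $(w_*,0)$. Hence $E(s_0+A)$ is close to the minimum, and the bound on $E'$ proves the claim.

The function $p(s)=-\partial_s\log\dot v(e^se_1)$ is nonnegative, vanishes at $-\infty$, and solves
\[
p'=(p-2-\alpha)(p-2-\alpha')-2z+e^{2s}/\dot v,\qquad s<0.
\]
Here $\dot v\ge m_{\infty,1}(e_1)>0$. Fix a small $\delta>0$, and take $A$ and then $a$ large. Since $z>0$, we have $p\le2+\alpha+\delta$ on $(-\infty,-A]$. There $p'\le2w+Ce^{2s}\lesssim ae^{2s}$, so $\int_{-\infty}^{s_0+A}p\le C_A$. By the claim, $p\ge2+\alpha-\delta$ on $[s_0+A+C_\delta,-A]$. Finally $c\le\dot v(e^{-A}e_1)\le C_A$. Integrating $p$, we find $a'(\theta)=\dot v(0)=a^{1+\alpha/2+o(1)}$. Therefore
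\[
a(\theta)=(\theta_\infty-\theta)^{-2/\alpha+o(1)}.
\]
By Proposition~\ref{prop.rate}, the limit in the theorem is $a((1-\eps)\theta_\infty)/(d\sigma^2)$, which proves the formula. A uniform upper bound as in \eqref{threehalves}, together with $\bE[\ell_r]\lesssim r^2$, would make $r^2\bE[e^{\lambda_r\ell_r}-1]$ bounded. It is thus impossible.\hfill$\square$

\section{Proof of Theorem~\ref{main} in dimension four}\label{sec.four}

We use the notation of Section~\ref{sec.pot}, and all estimates are uniform in $r\ge1$. We write $\bar h(s)$ for the average of $h$ over the sphere of radius $e^s$. Set
\[
w:=\frac{\theta|K_r|}{4\pi^2},\qquad Y:=\frac{\pi^2\ell_r}{8\sigma^2|B_r|},\qquad\text{so that }\lambda\ell_r=wY.
\]

\subsection{A family of equations}

Let $w_k=1.9/k$, and let $k_0$ be a large integer. For complex $w\ne0$, we call the pair $(w,k)$ \emph{admissible} in the following two cases:
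\begin{itemize}
\item $k=\infty$, $|w|\le w_{k_0}$ and $\frac14\le\arg w\le2\pi-\frac14$;
\item $k\ge k_0$ is an integer, $|w|\le w_k$ and $0\le\arg w\le\frac14$.
\end{itemize}
In both cases $\omega(s):=w/(1-ws/2)$, which solves $\omega'=\omega^2/2$, satisfies
\[
|\omega(s)|\asymp\eps(s):=\frac{|w|}{1+|w|s},\qquad0\le s\le k.
\]
When $k<\infty$, this is of order $|w|$. For a function $v$ on $D_k$, let
\[
Q=\cN_r(\theta,v)-\theta\1_{K_r},\qquad M(s)=w+\frac1{4\pi^2}\int_{D_s}Q,
\]
and consider on $D_k$ the equation
\begin{equation}\label{Ek}
v=w\gamma+G_r[Q\1_{D_k}]+e^{-2k}j(M(k)).
\end{equation}
For $k=\infty$ the last term is absent, and this is \eqref{fixed}.

\begin{lemma}\label{lem.exist}
For admissible $(w,k)$, equation \eqref{Ek} has a solution $v=\gamma(\omega+\phi)$ with
\[
|\phi(y)|+|M(s)-\omega(s)|\lesssim|w|^{1/2}\eps(s)^{3/2}.
\]
It is continuous in $w$, and holomorphic in the interior of the admissible set.
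\end{lemma}

\begin{proof}
Use the norm $\|\phi\|_*=\sup_{D_k}|\phi|\eps^{-3/2}$, and let $v=\gamma(\omega+\phi)$ with $\|\phi\|_*<2$. By \eqref{Nexp}, $\langle y\rangle^4Q=(\omega+\phi)^2+O(\eps^2e^{-s})$. Since $M'=\frac12e^{4s}\bar Q$, we can write
\[
(M-\omega)'=\omega\bar\phi+E,\qquad|E|\lesssim\eps^3+\eps^2e^{-s},\qquad|M(0)-w|\lesssim|w|^2.
\]
If $k<\infty$, then $M(k)=\omega(k)+O(|w|^{3/2})$ and $\Im\omega(k)\ge0$, so $M(k)\in\mathcal S$. Write the right side of \eqref{Ek} as $\gamma(y)(M(s)+\mathcal R(y))$. Lemma~\ref{lem.pot}(a) and \eqref{jeq} give $|\mathcal R|\lesssim\eps^2$.

Equation \eqref{Ek} says that $\phi-\mathcal R=M-\omega$. Equivalently, $\nu=\phi-\mathcal R$ is a function of $s$, with $\nu(0)=M(0)-w$ and $\nu'=\omega\nu+\omega\bar{\mathcal R}+E$. As $(\omega^2)'=\omega\cdot\omega^2$, this is equivalent to
\begin{equation}\label{A}
\phi=\mathcal A\phi:=\mathcal R+\omega(s)^2\Big\{\frac{M(0)-w}{w^2}+\int_0^s\Big(\frac{\bar{\mathcal R}}\omega+\frac E{\omega^2}\Big)\Big\}.
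\end{equation}
Since $\int_0^s\eps=\log(|w|/\eps(s))$,
\[
|\mathcal A\phi|\lesssim\eps^2\big(1+\log(|w|/\eps)\big)\lesssim|w|^{1/2}\eps^{3/2}.
\]
The map $\mathcal A$ is holomorphic on the ball of radius two. By Cauchy's estimate it is $C|w|^{1/2}$-Lipschitz on the closed unit ball, and so it is a contraction of that ball when $k_0$ is large. The iterates $\mathcal A^n0$ converge uniformly in $w$, which gives the regularity in $w$.
\end{proof}

Define $F^k(w)$ from this solution by the second formula in \eqref{fixed}. Then $|F^k(w)|\lesssim|w|$. We claim that
\begin{equation}\label{ident}
F^\infty(w)=4\sigma^2r^2\,\bE[e^{wY}-1],\qquad\Re w\le0,\quad0<|w|\le w_{k_0}.
\end{equation}
For $w<0$, the lemma provides a solution $u$ of $u=P[e^{\lambda\1_{B_r}}f(1+u)-1]$ with values in $[-1,0]$, vanishing at infinity. The probabilistic solution has the same properties. Since $0\le f'\le1$ on $[0,1]$, the modulus of their difference is subharmonic on $\Z^4$, hence zero. Analytic continuation gives \eqref{ident}.

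\subsection{Reduction to the invariant curve}

For the solution of \eqref{Ek}, and $0\le s\le k$, define
\[
J(s):=e^{2s}\Big(\frac1{4\pi^2}\int_{D_k\setminus D_s}\frac{Q(y)}{|y|^2}dy+e^{-2k}j(M(k))\Big).
\]
Then $|J|\lesssim|w|^2$ and $J'=2J-M'$. If $\Im w\ge0$, then $\Im\omega\ge0$, so $M(s)\in\mathcal S$ for all $s$ by Lemma~\ref{lem.exist}.

\begin{lemma}\label{lem.ode}
If $(w,k)$ is admissible and $\Im w\ge0$, then on $D_k$,
\[
\langle y\rangle^4Q(y)=(M(s)+J(s))^2+O(|w|^2e^{-s/2}),\qquad J(s)=j(M(s))+O(|w|^2e^{-s/2}).
\]
\end{lemma}

\begin{proof}
Let $\eta(s)$ be the supremum of $|\langle y\rangle^2v(y)-M(s)-J(s)|$ over $\{s(y)=s\}$. It is $O(|w|)$, and by \eqref{Nexp},
\begin{equation}\label{Qeta}
\langle y\rangle^4Q=(M+J)^2+O(|w|\eta(s)+|w|^2e^{-2s}).
\end{equation}
In \eqref{Ek}, split $Q\1_{D_k}$ into its spherical average and a remainder. By Lemma~\ref{lem.pot}(c), the average and the two other terms of \eqref{Ek} contribute $\langle y\rangle^{-2}(M+J+O(|w|e^{-s/2}))$. The remainder has zero integral on each $D_s$, and is controlled by the error in \eqref{Qeta}. Lemma~\ref{lem.pot}(a) thus gives
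\[
\eta(s)\le C|w|e^{-s/2}+C|w|\sup_{s'}e^{-\frac34|s-s'|}\eta(s').
\]
As $\eta$ is bounded and $|w|$ is small, iteration yields $\eta(s)\lesssim|w|e^{-s/2}$. This proves the first estimate.

It follows that $M'=\frac12(M+J)^2+O(|w|^2e^{-s/2})$. By \eqref{jeq}, the function $Z=J-j(M)$ then satisfies
\[
Z'=2J-(1+j'(M))M'=(2+O(|w|))Z+O(|w|^2e^{-s/2}).
\]
It vanishes at $k$ if $k<\infty$, and it is bounded if $k=\infty$. Integrating backwards gives the second estimate.
\end{proof}

We also need a stability bound. Let $k<\infty$, let $(w,k)$ be admissible, and let $|V|\lesssim|w|\langle y\rangle^{-2}$. If $\delta$ is bounded, then
\begin{equation}\label{stab}
\delta=G_r[V\delta\1_{D_k}]+\xi\ \text{ on }D_k\qquad\Longrightarrow\qquad\sup_{D_k}|\delta|\lesssim\sup_{D_k}|\xi|.
\end{equation}
Indeed, let $\delta^*(s)$ be the supremum of $|\delta|$ over $\{s\le s(y)<k\}$. By Lemma~\ref{lem.pot}(b),
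\[
\delta^*(s)\le\sup|\xi|+C|w|\delta^*(0)+C|w|\int_s^k\delta^*.
\]
Since $k|w|\le2$ and $|w|$ is small, Gronwall's lemma gives \eqref{stab}.

\begin{proposition}\label{prop.compare}
If $k<k'\le\infty$, and both $(w,k)$ and $(w,k')$ are admissible, then
\[
|F^k(w)-F^{k'}(w)|\lesssim e^{-5k/2}.
\]
\end{proposition}

\begin{proof}
Mark with a tilde the objects attached to $k'$. On $D_k$, the function $\tilde v$ solves \eqref{Ek} with the extra term
\[
\xi=G_r[\widetilde Q\1_{D_{k'}\setminus D_k}]+e^{-2k'}j(\widetilde M(k'))-e^{-2k}j(\widetilde M(k)).
\]
By Lemma~\ref{lem.ode}, $\widetilde Q$ differs from its spherical average by $O(|w|^2|y|^{-9/2})$. This difference contributes $O(|w|^2e^{-5k/2})$ to $\xi$. Then Lemmas~\ref{lem.pot}(c) and~\ref{lem.ode} give
\[
\xi=e^{-2k}\big(\widetilde J(k)-j(\widetilde M(k))\big)+O(|w|^2e^{-5k/2})=O(|w|^2e^{-5k/2}).
\]
Thus $\tilde\phi$ solves \eqref{A} with $\mathcal R$ replaced by $\mathcal R+\xi/\gamma$, and so $|\tilde\phi-\mathcal A\tilde\phi|\lesssim|w|^2e^{-k/2}$. As $\mathcal A$ is a contraction and $\eps\asymp|w|$, the same bound holds for $|\phi-\tilde\phi|$. It then holds for $|M(k)-\widetilde M(k)|$ and for $|j(M(k))-j(\widetilde M(k))|$. Subtracting the two equations, we can apply \eqref{stab} to $\delta=v-\tilde v$, with a source term $O(|w|^2e^{-5k/2})$.
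\end{proof}

\subsection{The imaginary part on the positive axis}

Let $Q_2=\gamma^2+O(r^{-2})\1_{K_r}$ be the coefficient of $w^2$ in $\cN_r(4\pi^2w/|K_r|,w\gamma)$, and define
\[
c_r:=\lim_{A\to\infty}\Big(\frac1{4\pi^2}\int_{D_A}Q_2-\frac A2\Big).
\]
The convergence has speed $O(e^{-A})$, and $c_r$ is bounded. As $r\to\infty$, $\gamma$ tends to $2-|y|^2$ in $\B$ and to $|y|^{-2}$ outside. Hence $c_r\to\frac12\int_0^1(2-x^2)^2x^3dx=11/48$.

\begin{proposition}\label{prop.im}
As $k\to\infty$, uniformly in $w\in[w_{k+1},w_k]$,
\[
\Im F^k(w)\sim\mathsf S\,e^{4c_r}w^{-4}e^{-4/w}.
\]
\end{proposition}

\begin{proof}
Here $\phi$ and $M-\omega$ are $O(w^2)$. We first locate $M(k)$. For fixed $A$, we have $Q=w^2Q_2+O_A(w^3)$ on $D_A$, so that
\[
1/M(A)=1/w-A/2-c_r+O(e^{-A})+O_A(w).
\]
By Lemma~\ref{lem.ode} and \eqref{jeq}, $M'=M^2/2+M^3/4+O(w^4+w^2e^{-s/2})$. Hence $(1/M)'=-\frac12-\frac\omega4+O(w^2+e^{-s/2})$. We integrate from $A$ to $k$, and let $k$ and then $A$ tend to infinity:
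\begin{equation}\label{twoloop}
\frac1{M(k)}=\frac1w-c_r-\frac k2-\frac12\log\frac{\omega(k)}w+o(1).
\end{equation}

Now let $b=\Im j(M(k))$. The imaginary part of \eqref{Ek} reads
\[
\Im v=G_r[V\Im v\,\1_{D_k}]+e^{-2k}b,\qquad V=\langle y\rangle^{-2}\big(2\omega(s)+O(w^2+we^{-s})\big),
\]
where $V$ is the average of $\partial_v\cN_r$ over the segment joining $v$ to its conjugate. The function $\chi=\omega(k)^2/\omega(s)^2$ is of order one, and $\chi'=-\omega\chi$. So by Lemma~\ref{lem.pot}(b),
\[
G_r[V\chi\1_{D_k}]=\int_s^k\omega\chi+O(w)=\chi-1+O(w).
\]
Then \eqref{stab} gives $\Im v=e^{-2k}b(\chi+O(w))$. In particular,
\[
\Im F^k(w)=(1+O(w))\,e^{-2k}b\,\frac{\omega(k)^2}{w^2},\qquad\Im M(k)=\frac1{4\pi^2}\int_{D_k}V\Im v=O(w|b|).
\]
The second estimate has two consequences. As $j'=O(w)$, we get $b\sim\Im j(\Re M(k))$. As $b=O(w^2)$, \eqref{twoloop} also holds with $\Re M(k)$ in place of $M(k)$. Lemma~\ref{lem.j} now yields
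\[
b\sim\mathsf S\,\omega(k)^{-4}e^{-4/w+4c_r+2k}\,\frac{\omega(k)^2}{w^2}.
\]
Inserting this in the first estimate, the factors involving $k$ cancel and the proposition follows.
\end{proof}

\subsection{Inversion}

Let $n(x)=4\sigma^2r^2\bP(Y>x)$. Since $\bE[\ell_r]\lesssim r^2$, we have $\int_0^\infty n\lesssim1$. For $\Re w\le0$, the right side of \eqref{ident} equals $w\int_0^\infty e^{wx}n(x)dx$. We keep calling it $F^\infty(w)$ when $|w|>w_{k_0}$. Let $p_\tau$ be the centered Gaussian density of variance $\tau$. Fourier inversion gives
\[
\Lambda_\tau(T):=\int_0^\infty p_\tau(T-x)n(x)dx=\frac1\pi\Im\int_0^{i\infty}F^\infty(w)e^{\tau w^2/2-wT}\frac{dw}w.
\]
Let $T\to\infty$ with $\tau\asymp T^{2/3}$. Replace the segment $[0,iw_{k_0}]$ by $[0,e^{i/4}w_{k_0}]$, followed by an arc of the circle $|w|=w_{k_0}$. On this arc $\Re(\tau w^2/2-wT)\le-\tau w_{k_0}^2/2$. So the arc and the rest of the imaginary axis contribute $O(e^{-cT^{2/3}})$.

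On the part of the ray $\arg w=1/4$ where $w_{k+1}\le|w|\le w_k$, replace $F^\infty$ by $F^k$. Then move this part onto the real segment $[w_{k+1},w_k]$, at the price of two circular arcs. The arc of radius $w_{k+1}$ occurs twice, with opposite orientations, and so carries $F^k-F^{k+1}$. The arc of radius $w_{k_0}$ contributes $O(e^{-cT})$. There is no contribution from the origin, because $|F^k(w)|\lesssim|w|$. By Proposition~\ref{prop.compare}, the replacements and the paired arcs cost at most
\[
C\sum_{k\ge k_0}\exp\Big(-\frac{5k}2-(1-o(1))\frac{1.9\cos(1/4)}{k+1}\,T\Big)=O(e^{-4.2\sqrt T}),
\]
since $2\sqrt{2.5\times1.9\times\cos(1/4)}>4.28$. Therefore
\[
\Lambda_\tau(T)=\frac1\pi\sum_{k\ge k_0}\int_{w_{k+1}}^{w_k}\Im F^k(w)\,e^{\tau w^2/2-wT}\frac{dw}w+O(e^{-4.2\sqrt T}).
\]
The range $w>10/\sqrt T$ is negligible, since $\tau w^2\le wT$. On the remaining range $\tau w^2\to0$, and Proposition~\ref{prop.im} applies. The function $4/w+wT$ is minimal at $w=2/\sqrt T$, with value $4\sqrt T$ and second derivative $T^{3/2}$. Laplace's method gives
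\[
\Lambda_\tau(T)\sim\Upsilon(T):=\frac{\mathsf S\,e^{4c_r}}{16\sqrt{2\pi}}\,T^{7/4}e^{-4\sqrt T}.
\]
As $\Lambda_\tau\ge0$ and $\mathsf S\ne0$, this also shows that $\mathsf S>0$.

It remains to remove the smoothing. Take $\tau=T^{2/3}$ and $h=T^{2/5}$, so that $h/\sqrt\tau\to\infty$ and $\Upsilon(T\pm h)\sim\Upsilon(T)$. Since $n$ is nonincreasing, $\Lambda_\tau(T-h)\ge(1-o(1))n(T)$. Thus $n(T)\le(1+o(1))\Upsilon(T)$. This upper bound implies $n(T-x)\lesssim\Upsilon(T)e^{4x/\sqrt T}$ for $0\le x\le T/2$. Hence
\[
\Lambda_\tau(T+h)\le n(T)+C\Upsilon(T)\int_0^\infty p_\tau(h+x)e^{4x/\sqrt T}dx+Cp_\tau(T/2)=n(T)+o(\Upsilon(T)).
\]
So $n(T)\sim\Upsilon(T)$. Taking $T=\pi^2t/(8\sigma^2|B_r|)$ gives the second part of Theorem~\ref{main}, with
\[
C_r=\frac{\mathsf S\,e^{4c_r}}{64\sqrt{2\pi}\,\sigma^2}\Big(\frac{\pi^2r^4}{8\sigma^2|B_r|}\Big)^{7/4}.
\]
This has a finite positive limit as $r\to\infty$.\hfill$\square$

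\end{document}
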